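# No Particle-Flux Separation Transition at Nonzero Temperature: Exact Bounds for Lattice Electrons with Coulomb Repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract**

Ichinose and Matsui proposed that electrons in the half-filled Landau level dissociate into chargeons and fluxons below a critical temperature $T_{\rm PFS}$. Their estimate uses a hopping expansion, a relaxed local constraint and a short-range repulsion. We treat the lattice model with the constraint imposed exactly, for any field and coupling, and we allow an unscreened $1/r$ repulsion. We prove two statements at every $T>0$. (1) The Polyakov-loop correlator stays between two positive constants, so the proposed confinement-deconfinement transition does not occur. (2) The correlators of composite fermions and composite bosons decay exponentially, so flux-attached bosons have neither long-range nor Kosterlitz-Thouless order. The second statement follows from a general inequality for thermal averages of phase factors, valid for this non-summable interaction at arbitrarily low temperature.

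## 1 Introduction

Flux attachment underlies much of the theory of the fractional quantum Hall effect. An odd number of attached flux quanta turns an electron into a boson, whose correlator decays algebraically in the Laughlin state [1]. An even number gives Jain's composite fermion (CF) [2,3]. In both cases a Chern-Simons (CS) constraint ties the flux to the density.

Ichinose and Matsui [4] wrote the CF as the product of a chargeon and a fluxon, and identified particle-flux separation (PFS) with their deconfinement. They derived an effective gauge action and applied the Polyakov-Susskind criterion [5], obtaining a Kosterlitz-Thouless (KT) transition at $T_{\rm PFS}>0$. They later extended the theory to Jain's fillings, with fluxon condensation below a second temperature $T_{\rm BC}$ [6].

Deconfinement of slave particles has been disputed [7], and dynamical matter is generally expected to turn such thermal transitions into crossovers [8]. Perturbation theory also shows that thermal CS fluctuations strongly damp the CF propagator [9]. These arguments do not give controlled bounds at strong coupling and low temperature.

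The closest rigorous results known to us concern short-range forces. Hastings proved exponential decay of correlations of local fermion operators at $T>0$ [10]. Dobrushin and Tirozzi bounded characteristic functions of classical Gibbs fields using a sparse set of sites [11]. Nishikawa and Kuwahara recently proved the Markov property of quantum Gibbs states at all temperatures [12]. None of these covers a nonlocal flux factor together with a $1/r$ interaction.

In the present paper we decide the question for the lattice model, including that interaction. We borrow the sparse set from [11], the combination of real-time locality and thermal analyticity from [10,13], and complex gauge transformations from [14]. The main step is an induction that removes one site at a time while controlling errors *relative* to an exponentially small trace.

Sect.2 defines the model and states the results. Sect.3 proves the basic inequality. Sect.4 derives the phase structure, and Sect.5 concludes.

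## 2 Lattice electrons and the criteria for separation

### 2.1 Model

Let $\Lambda$ be a finite square in $\mathbb Z^2\subset\mathbb Z^3$. Put $n_w=C_w^\dagger C_w$ and $\sigma_w=n_w-\rho$, with background density $0<\rho<1$. For a bond $b=(w,w')$ write $\nabla_bu=u(w')-u(w)$, and let $u\cdot\sigma=\sum_wu(w)\sigma_w$. The Hamiltonian is

$$H=\sum_bh_b+\frac12\sum_{w,w'}v(w-w')\sigma_w\sigma_{w'}+p\cdot\sigma,\qquad h_b=-t_bC^\dagger_{w'}C_w+{\rm H.c.}\tag{2.1}$$

The magnetic field enters through the arbitrary phases of $t_b$, and $p$ contains the chemical potential. We assume $|t_b|,|p(w)|\le J$ and

$$v=e^2G+s,\qquad s(x)=s(-x),\qquad |s(x)|\le J(1+|x|)^{-3}.\tag{2.2}$$

Here $G>0$ is the Coulomb potential on $\mathbb Z^3$. It obeys $-\Delta G=4\pi\delta_0$ and $G(Y)=|Y|^{-1}+O(|Y|^{-3})$ [15]. Hence first and second differences of $G$ and $v$ are $O(|x|^{-2})$ and $O(|x|^{-3})$. This class contains the literal repulsion $e^2/|x|$. For $e^2=0$ it contains the model of [4].

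We write $Z={\rm Tr}\,e^{-\beta H}$ and $\langle\cdot\rangle$ for the Gibbs average. The letters $c,c'$ denote positive constants that may change from line to line. They depend only on $\beta,J,e^2,\rho$, and in Sect.4 on the number of attached fluxes. They never depend on $\Lambda$.

### 2.2 Chargeon, fluxon and Polyakov loop

Let $\theta$ be the polar angle. Attaching $q$ flux quanta gives

$$\psi_x=\exp\Big[-iq\sum_{z\ne x}\theta(x-z)n_z\Big]C_x .\tag{2.3}$$

For even $q$, Ref.[4] sets $\psi_x=\phi_x\eta_x$, with a fermionic chargeon $\eta$ and a hard-core fluxon $\phi$. Fluxons carry the flux and chargeons the Coulomb charge. The terms $s$ and $p$ may be shared between the two species, each share obeying the bounds above. The charges $Q_x=\eta^\dagger_x\eta_x-\phi^\dagger_x\phi_x$ are conserved, and the constraint is $Q_x=0$.

Let $\lambda_x$ be the multiplier enforcing it. The spin of the Polyakov-Susskind XY model is $P_x=\exp(i\int_0^\beta\lambda_xd\tau)$, and

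$$\langle P_xP_y^\dagger\rangle=Z_{xy}/Z .\tag{2.4}$$

Here $Z_{xy}$ is the partition function with $Q_x=1$, $Q_y=-1$ and all other charges zero. The transition of [4] would separate exponential from algebraic decay of (2.4). We shall prove instead that, for every $T>0$ and all $x\neq y$,

$$c'\le\langle P_xP_y^\dagger\rangle\le c .\tag{2.5}$$

### 2.3 Flux-attached correlators

Our main result is the following. *For every $T>0$ there are $\delta,\kappa>0$, independent of $\Lambda$, with this property. Let $S\subset\Lambda$ and the phases $f_z$ satisfy*

$$\sum_{w\in S,\,w\ne z}\frac1{|z-w|}\le\delta,\qquad |\sin(f_z/2)|\ge\frac12\qquad(z\in S).\tag{2.6}$$

*Then every operator $A$ acting only on $\Lambda\setminus S$ obeys*

$$\Big|\Big\langle A\prod_{z\in S}e^{if_zn_z}\Big\rangle\Big|\le\|A\|\,e^{-\kappa|S|/2}.\tag{2.7}$$

The first condition says that unit charges placed on $S$ produce a small potential at one another. From (2.7) we shall obtain, for every integer $q\ge1$ and for $x,y$ far from the boundary,

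$$|\langle\psi^\dagger_x\psi_y\rangle|\le c\,e^{-c'|x-y|}.\tag{2.8}$$

## 3 Thermal averages of phase factors

This section proves (2.7). Its applications in Sect.4 can be read independently. We take $e^2>0$. For $e^2=0$ the proof is the same with Sect.3.1 omitted, all terms proportional to $e^2$ deleted, and $S_2=\emptyset$ below.

### 3.1 The electrostatic potential

The potential $\Phi(Y)=\sum_{w\in\Lambda}G(Y-w)\sigma_w$ has a norm that diverges with $\Lambda$. We first show that nevertheless

$$\langle|\Phi(Y)|\rangle\le c\qquad(Y\in\mathbb Z^3).\tag{3.1}$$

We combine energy-entropy balance [16] with a maximum principle, a tool familiar from classical Coulomb systems [17].

Let $m=\max_{w\in\Lambda}\langle e^{\Phi(w)}\rangle$. The spectral representation and $\beta\nu\ge1-e^{-\beta\nu}$ give, for any operator $X$,

$$\beta\langle X^\dagger[H,X]\rangle\ge\langle X^\dagger X\rangle-\langle XX^\dagger\rangle .$$

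Take $X=C_w\vartheta$ with $\vartheta=e^{\Phi(w)/2}$, so that $XX^\dagger\le c\vartheta^2$. There are three contributions to $X^\dagger[H,X]$.

- The diagonal terms give $n_w\vartheta^2(-e^2\Phi(w)+O(1))$.
- The bonds touching $w$ give $\vartheta O\vartheta$ with $\|O\|\le c$.
- Any other bond gives a term with Hermitian part $-\frac12n_w[\vartheta,[\vartheta,h_b]]=\vartheta O_b\vartheta$. Here $\|O_b\|\le c|\nabla_bG(\cdot-w)|^2$, which is summable over $b$.

Thus $\langle n_w\Phi(w)e^{\Phi(w)}\rangle\le cm$. For every $K>0$ it follows that

$$\langle n_we^{\Phi(w)}\rangle\le e^K+(cm+1)/K.\tag{3.2}$$

Fix $z\in\Lambda$. Let $\Phi'$ be the potential of the charge $\frac{\rho}{2}\,a/(a+|y-z|)$ on $y\in\Lambda$, with $a\geq1$. The total source of $\Phi+\Phi'$ is positive only at occupied sites, and $\Phi+\Phi'$ vanishes at infinity. Its maximum, if positive, is therefore attained at an occupied site.

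We estimate $\Phi'(z)-\Phi'(w)$ for $w\in\Lambda$, with $D=|w-z|$. Charges farther than $2D$ from $z$ contribute $O(a)$. The others contribute $O(a)$ to $\Phi'(w)$. They contribute at least $c'a\ln(D/a)$ to $\Phi'(z)$, because $\Lambda$ contains a quarter disc of radius $D/3$ about $z$. A sufficiently large fixed $a$ thus gives $\Phi'(z)-\Phi'(w)\ge3\ln(1+D)-c$. Hence, in every configuration,

$$e^{\Phi(z)}\le1+c\sum_w(1+|w-z|)^{-3}\,n_we^{\Phi(w)}.\tag{3.3}$$

Averaging (3.3) and using (3.2) with large $K$ yields $m\le c$. Exchanging particles and holes bounds $\langle e^{-\Phi(w)}\rangle$ in the same way. Outside $\Lambda$ the potential is harmonic, so $\Phi(Y)$ is a fixed combination of its values on $\Lambda$ with nonnegative weights of sum at most one. This proves (3.1).

### 3.2 Traces with insertions

We shall choose a large $R$, then a small $\kappa$, and put $\delta=\kappa R^{-5}$. Constants $c$ do not depend on these choices.

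For $z\in S$ let $B_z=\{w\in\Lambda:|w-z|\le R\}$, and let $B_z^+$ consist of $B_z$ and its nearest neighbors in $\Lambda$. These sets are far apart by (2.6). Define $H^\circ$ by deleting from $H$ the interactions between different $B^+_z$. The deleted couplings have total absolute value

$$\Gamma\le cR^4\delta|S|.\tag{3.4}$$

Let ${\cal B}_z$ be the algebra generated by $C_w,C_w^\dagger$ for $w\in B_z^+$, and by the $n_w$ with $w$ outside all the $B^+$. For a function $u$ associated with $z$, let $u^\circ$ be $u$ set to zero on every other $B^+_{z'}$. Then $u^\circ\cdot\sigma$ lies in ${\cal B}_z$ and commutes with all other ${\cal B}_{z'}$.

We use two types of potentials associated with $z$.

- **Type I:** $u=\big(\sum_Y\mu(Y)G(\cdot-Y)\big)^\circ$, where $\mu$ is real, is supported within distance $3R$ of $z$, and has $\sum|\mu|\le1$.
- **Type II:** $u=1$ on $B_z$, and $u=R\,G(\cdot-z)^\circ$ elsewhere.

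Both satisfy

$$|u(w)|\le c\min\Big(1,\frac R{|w-z|}\Big),\qquad\sum_b|\nabla_bu|^2\le c,\qquad\sum_b|b-z|\,|\nabla_bu|^2\le cR.\tag{3.5}$$

The jumps at the other discs add at most $cR^3\delta$ to these sums.

Let $S_1,S_2$ be disjoint subsets of $S$. An *admissible trace* is

$$\Theta={\rm Tr}[M{\cal G}],\qquad M=A\prod_{z\in S_1}e^{if_zn_z},\qquad\|A\|\le1,$$

where $A$ acts on $\Lambda\setminus S_1$. The operator ${\cal G}$ is the time-ordered exponential of $-H(\tau)$ from $0$ on the right to $\beta$ on the left, with

$$H(\tau)=e^{-L(\tau)}H^\circ e^{L(\tau)}+\sum_{z\in S_2}\gamma_z\,u_z\cdot\sigma,\qquad L(\tau)=\sum_{z\in S_2}a_z(\tau)\,u_z\cdot\sigma .\tag{3.6}$$

Each $u_z$ is of type I or II. The complex coefficients obey $|a_z(\tau)|\le1$ and $|\gamma_z|\le1/\beta$, with $a_z$ piecewise continuous and $\gamma_z=0$ for type II. We also allow finitely many operators of norm at most one to be inserted in ${\cal G}$ at arbitrary times, each from some ${\cal B}_z$ with $z\notin S_1$. These operators and $A$ have definite fermion parity.

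We claim that, for a constant $c_0\geq 1$,

$$|\Theta|\le Z\,e^{\beta\Gamma}\,c_0^{|S_2|}\,e^{-\kappa|S_1|}.\tag{3.7}$$

This implies (2.7). Only the even part of $A$ contributes there. Expand $e^{-\beta H}$ in the deleted couplings. A term of order $k$ is admissible with $S_2=\emptyset$ and $|S_1|\ge|S|-2k$, after the phases of the affected sites are absorbed in $A$. Summing, the left side of (2.7) is at most

$$\|A\|\exp\big[\beta\Gamma(1+e^{2\kappa})-\kappa|S|\big].$$

By (3.4), this is bounded by the right side of (2.7) for large $R$.

We now prove (3.7) for $S_1=\emptyset$. The Trotter formula and Hölder's inequality give

$$\ln|\Theta|\le\frac1\beta\int_0^\beta d\tau\,\ln{\rm Tr}\,e^{-\beta\,{\rm Re}H(\tau)},$$

where Re denotes the Hermitian part. Up to a unitary gauge transformation, conjugation by $e^L$ multiplies $h_b$ in ${\rm Re}H(\tau)$ by $\cosh(\sum_z{\rm Re}\,a_z\,\nabla_bu_z)$. By (2.6) and (3.5), $\sum_z|u_z|\le c$. The change in the Hamiltonian therefore has norm at most

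$$c\sum_b\Big(\sum_{z\in S_2}|\nabla_bu_z|\Big)^2\le c\sum_{z\in S_2}\sum_b\big(1+\delta|b-z|\big)|\nabla_bu_z|^2\le c|S_2|.$$

In the first step we separated the site of $S$ nearest to $b$. For the other sites we used the Cauchy-Schwarz inequality and $\sum_z|b-z|^{-1}\le c\delta$.

Replacing $H^\circ$ by $H$ costs $e^{\beta\Gamma}$. Finally, switch on the potential $\sum_z{\rm Re}\,\gamma_z\,u_z$ linearly. It is bounded, so (3.1) holds throughout. For type I, $u_z\cdot\sigma$ differs from $\sum_Y\mu(Y)\Phi(Y)$ by an operator of norm at most $cR^2\delta$. The logarithm of the partition function thus changes by at most $c|S_2|$. This proves the case $S_1=\emptyset$ and fixes $c_0$.

### 3.3 Equation of motion in one disc

Fix $z\in S$, write $B=B_z$, and define

$$H_B=\sum_{b\subset B}h_b+\frac12\sum_{w,w'\in B}\Big(v(w-w')-\frac{e^2}R\Big)\sigma_w\sigma_{w'}+\sum_{w\in B}p(w)\sigma_w .$$

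The subtraction makes the potential of a charge at $z$ only $O(R^{-2})$ on the rim. Let $X$ be $C_z$ or $C_z^\dagger$, with $[n_z,X]=\alpha X$ and $\alpha=\mp1$. Put $X_t=e^{iH_Bt}Xe^{-iH_Bt}$ and

$$\epsilon=R^{-1/2}(\ln R)^2+\kappa^{1/2}\ln R .$$

From now on, constants implied by $O(\cdot)$ may grow exponentially with the real times involved.

Let $j_b$ be the bond current, normalized by $i[H_B,u\cdot\sigma]=\sum_b(\nabla_bu)j_b$ for functions $u$ on $B$. Integrating this identity gives

$$[u\cdot\sigma,X_t]=\alpha u(z)X_t+\sum_{b\subset B}(\nabla_bu)X_{b,t},\qquad X_{b,t}=-\int_0^t[j_b(t'),X_t]\,dt'.\tag{3.8}$$

We need a bound of Lieb-Robinson type [13] that is uniform in $R$. Let $d_b(t)$ be the larger of $\|[C^\dagger_{w'}C_w,X_t]\|$ for the two orientations of $b\subset B$. Then $\|X_{b,t}\|\le c|\int_0^td_b|$.

Take $O$ to be $C^\dagger_{w'}C_w$ on such a bond, or $C_w$, or $C_w^\dagger$. The commutator of the diagonal part of $H_B$ with $O$ is $D_OO$, where $D_O=u_O\cdot\sigma+{\rm const}$ is Hermitian. The graded commutator $Y_t=[X_t,O\}$ obeys

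$$\partial_tY_t=i(H_B-D_O)Y_t-iY_tH_B-i[X_t,D_O]O-i\sum_{b'}[X_t,[h_{b'},O]\}.$$

The first two terms preserve the norm. With (3.8), the growth rate of $\|Y_t\|$ is at most

$$|u_O(z)|+\sum_{b'}|\nabla_{b'}u_O|\,\|X_{b',t}\|+c\sum_{b'\,{\rm touching}\,O}\big(d_{b'}(t)+\|Y_t\|\big).\tag{3.9}$$

For a bond operator on $b$, the potential $u_O$ is dipolar:

$$|u_O(z)|\le c(1+|b-z|)^{-2},\qquad|\nabla_{b'}u_O|\le c(1+|b-b'|)^{-3}.$$

Convolution with the second kernel preserves $r^{-2}$ decay in two dimensions. Gronwall's inequality, applied to $\max_b(1+|b-z|)^2d_b(t)$, gives

$$d_b(t)+\|X_{b,t}\|\le ce^{c|t|}(1+|b-z|)^{-2}.\tag{3.10}$$

For $O=C_w$ or $C_w^\dagger$ with $w$ on the rim, we have $|u_O(z)|\le cR^{-2}$ and $|\nabla_{b'}u_O|\le c(1+|b'-w|)^{-2}$. Then (3.9) and (3.10) give $\|Y_t\|=O(R^{-2}\ln R)$. The $O(R)$ bonds leaving $B$ therefore contribute $O(R^{-1}\ln R)$ to $[H^\circ,X_t]$.

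The remaining terms of $H^\circ-H_B$ that act on $B$ are

$$\frac{e^2}{2R}\Big(\sum_{w\in B}\sigma_w\Big)^2+\sum_{w\in B}\sigma_w\sum_{y\notin B}v(w-y)\sigma_y,$$

where $y$ avoids the other $B^+_{z'}$. Apply (3.8) to the second term. The part proportional to $X_t$, together with the first term, gives $\alpha\Psi X_t+O(1/R)$. Here

$$\Psi=\frac{e^2}R\,u\cdot\sigma\quad(u\text{ of type II}),\qquad[\Psi,X_t]=\frac{\alpha e^2}RX_t .\tag{3.11}$$

The rest is $\sum_bX_{b,t}$ times the electric field of the exterior charges on $b$. By (3.10), the field due to $s$ contributes $O(R^{-1}\ln R)$.

For the Coulomb field, put $\ell=\sqrt R$. Choose a smooth radial function $\chi$ on $\mathbb R^3$, rising from $0$ at $|Y-z|=R+\ell$ to $1$ at $R+2\ell$, with $k$-th derivatives $O(\ell^{-k})$. The charges weighted by $1-\chi$ occupy $O(R\ell)$ sites. Each contributes $O(R^{-2}\ln R)$ by (3.10), for a total of $O(\epsilon)$.

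The other charges give $L_b=e^2\zeta_b^\circ\cdot\sigma$, where

$$\zeta_b(Y)=\chi(Y)\,[G(w'-Y)-G(w-Y)].$$

This function is the potential of the charge $\mu_b=-\Delta\zeta_b/4\pi$. That charge lies in the spherical shell where $\chi$ varies, and $|\mu_b(Y)|\le c\ell^{-2}|Y-b|^{-2}$. Summing over the shell gives $\sum|\mu_b|\le c\ell^{-1}\ln R$. We have proved

$$[H^\circ,X_t]=-i\partial_tX_t+\alpha\Psi X_t+\sum_bL_bX_{b,t}+E_t .\tag{3.12}$$

Here $E_t\in{\cal B}_z$ has norm $O(\epsilon)$, and $\sum_b\|X_{b,t}\|=O(\ln R)$. Each $L_b$ commutes with all operators on $B$. It equals $u\cdot\sigma$ for a type I potential, times a number of size $O(R^{-1/2}\ln R)$.

We also need the neutral operators $N_t=X^\dagger_tX_{t+t'}$ and $N_t=X_{t+t'}X_t^\dagger$, with $t'$ fixed. They commute with $\Psi$. By the Leibniz rule and (3.11), they and their adjoints obey an equation of the form (3.12) without the $\Psi$ term. Moreover,

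$$\|\partial_tN_t\|=O(\ln R).\tag{3.13}$$

Indeed, $[H_B,X]=\alpha DX+O(1)$ with $D=\sum_{y\in B}(v(y-z)-e^2/R)\sigma_y$. Only the difference of $D$ at the times $t$ and $t+t'$ survives in $\partial_tN_t$. It is bounded using $\|[H_B,D]\|\le c\sum_{b\subset B}|\nabla_bv(\cdot-z)|\le c\ln R$.

### 3.4 Induction on the number of sites

Suppose that (3.7) fails. Choose a violating trace $\Theta$ with $|S_1|$ minimal. By Sect.3.2 there is a site $z\in S_1$, which we fix.

For $O,O'\in{\cal B}_z$ of definite parity, let $\langle\!\langle O'[\beta]\,O[\tau]\rangle\!\rangle$ be the trace with $O'$ inserted between $M$ and ${\cal G}$ and $O$ inserted at time $\tau$, divided by $\Theta$. If $O$ is odd, we include a minus sign for each odd insertion of ${\cal G}$ later than $\tau$. For $O$ acting on $B_z$, the bracket is then continuous in $\tau$. Its derivative replaces $O$ by $[H^\circ,O]$, because the modifications in (3.6) do not touch $B_z$.

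Minimality gives three estimates.

**(a) Bounded insertions.** Removing $z$ from $S_1$ makes the modified trace admissible, so

$$|\langle\!\langle O'[\beta]\,O[\tau]\rangle\!\rangle|\le e^\kappa\|O'\|\|O\|.$$

For even $O$ put $\omega_\tau(O)=\langle\!\langle O[\tau]\rangle\!\rangle$. Then $\omega_\tau(1)=1$. For Hermitian $O$ of unit norm, applying the bound to $1\pm i\sqrt\kappa\,O$ gives $|{\rm Im}\,\omega_\tau(O)|\le c\sqrt\kappa$. If also $O\ge0$, applying it to $1-O$ gives ${\rm Re}\,\omega_\tau(O)\ge-c\kappa$. Thus $\omega_\tau$ is Hermitian and positive up to errors $c\sqrt\kappa\|O\|$.

**(b) Insertion of a potential.** Let $L=u\cdot\sigma$ be of type I. Suppose $O$ commutes with $L$, or $O=X$. An insertion of $e^{\lambda L}$ just after $O$ is removed by the gauge transformation

$$a_z(\tau')=\lambda\,(1_{\tau'>\tau}-\tau'/\beta),\qquad\gamma_z=-\lambda/\beta .$$

This transformation is trivial at times $0$ and $\beta$, and it commutes with the older insertions. It multiplies $O$ by at most a bounded scalar. For $|\lambda|\le1$ the result is admissible with $z$ moved to $S_2$. Cauchy's estimate at $\lambda=0$ gives

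$$|\langle\!\langle O'[\beta]\,(LO)[\tau]\rangle\!\rangle|\le c\|O'\|\|O\|.$$

In particular, the terms $L_bX_{b,t}$ in (3.12) contribute $O(\epsilon)$ in total.

**(c) Shift of $\Psi$ in time.** Consider

$$\langle\!\langle(O'e^{-\lambda\Psi})[\beta]\,(e^{\lambda\Psi}O)[\tau]\rangle\!\rangle .$$

The two exponentials amount to a type II transformation with $a_z=\lambda e^2/R$ on $(\tau,\beta)$. The bracket is therefore bounded by $c\|O'\|\|O\|$ for $|\lambda|\le R/e^2$. By Cauchy's estimate, a factor $\Psi$ or $e^{it\Psi}$ can be shifted from just after $O$ to time $\beta$, with error $O(1/R)\|O'\|\|O\|$.

We next show that $\omega_\tau$ is nearly stationary. Define

$$g(t,\tau)=\langle\!\langle e^{i\alpha t'\Psi}[\beta]\,N_t[\tau]\rangle\!\rangle,\qquad\tilde g(t,\tau)=\langle\!\langle e^{-i\alpha t'\Psi}[\beta]\,N_t^\dagger[\tau]\rangle\!\rangle .$$

By (3.12), (a) and (b), both functions satisfy $\partial_\tau g=-i\partial_tg+O(\epsilon)$. By (a), (c) and (3.13), $\tilde g$ and $\partial_t\tilde g$ are the complex conjugates of $g$ and $\partial_tg$ up to $O(\epsilon)$. Integrating the two equations gives

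$$g(t,\tau)-g(t,0)=\mp i\int_0^\tau\partial_tg\,d\tau'+O(\epsilon)$$

for *both* signs. Each side is therefore $O(\epsilon)$. Integrating over $t$ with $\tau=\beta$ then shows that $g$ is independent of $t$ as well as of $\tau$, up to $O(\epsilon)$.

Set $\hat X_t=e^{i\alpha t\Psi}X_t$. With (3.11) and (c), this stationarity reads

$$\omega_\beta(X^\dagger\hat X_{t-t'})=\omega_\beta(\hat X_{t'}^\dagger\hat X_t)+O(\epsilon),\qquad\omega_0(\hat X_{t-t'}X^\dagger)=\omega_0(\hat X_t\hat X_{t'}^\dagger)+O(\epsilon).\tag{3.14}$$

Now consider the charged correlator

$$F(t,\tau)=\langle\!\langle(X^\dagger e^{i\alpha t\Psi})[\beta]\,X_t[\tau]\rangle\!\rangle,\qquad|F|\le e^\kappa\le2 .$$

The $\tau$ derivative produces $\Psi$ at time $\tau$, and the $t$ derivative produces it at time $\beta$. By (c) these cancel, so

$$(\partial_\tau+i\partial_t)F=O(\epsilon).\tag{3.15}$$

The boundary values are

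$$F(t,\beta)=\omega_\beta(X^\dagger\hat X_t),\qquad F(t,0)=e^{-i\alpha f_z}\,\omega_0(\hat X_tX^\dagger)+O(\epsilon).\tag{3.16}$$

For the second, shift $e^{i\alpha t\Psi}$ by (c), use cyclicity of the trace, and move $X^\dagger$ through $M$. The last step gives $e^{-i\alpha f_z}$ times the parity of $A$. That parity cancels the sign from the odd insertions of ${\cal G}$, since $\Theta\ne0$ requires $A$ and ${\cal G}$ to have equal parity.

The function $F$ is not small inside the strip. Since $C_z^\dagger C_z+C_zC_z^\dagger=1$, we can choose $X$ with ${\rm Re}\,F(0,\beta)\ge\frac12$. Also,

$$[H^\circ,X]=\alpha e^2\,(G(\cdot-z)^\circ\cdot\sigma)\,X+O(1),$$

so (a) and (b) give $|\partial_\tau F(0,\tau)|\le c$. Hence ${\rm Re}\,F(0,\tau_0)\ge\frac14$ at some $\tau_0\in(0,\beta)$ independent of $R$ and $\kappa$. The Cauchy-Pompeiu formula and (3.15) give

$$|F(t,\tau_0)-F(0,\tau_0)|\le c|t|+O(\epsilon)$$

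for $|t|\le c'$. We can therefore fix a normalized Gaussian $k(t)$, again independent of $R$ and $\kappa$, such that

$$I(\tau)=\int k\big(t-i(\tau-\tau_0)\big)F(t,\tau)\,dt\quad\text{satisfies}\quad|I(\tau_0)|\ge\tfrac18-O(\epsilon).\tag{3.17}$$

The Gaussian absorbs the exponential growth in $t$ of all errors. By (3.15), $I(\tau)$ is constant up to $O(\epsilon)$.

For real $y$, the function $k(t-iy)$ is the Fourier transform of a positive Gaussian. It can thus be written as $\int\overline{h(t')}\,h(t'+t)\,dt'$ with a Gaussian $h$. By (3.14) and (3.16),

$$I(\beta)=\omega_\beta(O_1^\dagger O_1)+O(\epsilon),\qquad I(0)=e^{-i\alpha f_z}\,\omega_0(O_2O_2^\dagger)+O(\epsilon),$$

where $O_1,O_2$ have the form $\int h(t)\hat X_t\,dt$ and norm at most $c$.

By (a), there are numbers $r_1,r_2\ge0$ with $I(\beta)=r_1+O(\epsilon)$ and $|r_1-e^{-i\alpha f_z}r_2|=O(\epsilon)$. But

$$|r_1-e^{-i\alpha f_z}r_2|\ge(r_1+r_2)|\sin(f_z/2)|\ge r_1/2 .$$

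Thus $I(\tau_0)=O(\epsilon)$. Taking $R$ large and then $\kappa$ small makes $\epsilon$ as small as we wish, which contradicts (3.17). This proves (3.7), and with it (2.7).

## 4 Phase structure and quasi-particles

We begin with the Polyakov loop. In the sector defining $Z_{xy}$, site $x$ holds a chargeon alone and site $y$ a fluxon alone. Both $\phi\eta$ and its adjoint annihilate these states, so electrons cannot hop onto or off either site. The flux at $y$ is integral and can be gauged away.

Let $H'$ be $H$ with the bonds touching $x$ or $y$ removed. Let $Z'_{ab}$ be its partition function at $n_x=a$, $n_y=b$. The way $s$ and $p$ are shared between the two species changes the Hamiltonian by a bounded operator. Therefore $Z_{xy}/Z'_{10}$ and $Z/\sum Z'_{ab}$ lie between positive constants. This already gives the upper bound in (2.5).

For the lower bound, choose a sector $(a,b)$ of probability at least $1/4$. Its Hamiltonian differs from that of the sector $(1,0)$ by a diagonal operator of absolute value at most $c+e^2(|\Phi(x)|+|\Phi(y)|)$. Eq.(3.1) applies to $H'$, so this quantity has expectation at most $c$ in the chosen sector. The Peierls-Bogoliubov inequality gives $Z'_{10}\ge c'Z'_{ab}$, which proves (2.5).

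The free energy of a static chargeon-fluxon pair is thus bounded at all separations and at every $T>0$. Neither a linear nor a logarithmic potential occurs. The exact model therefore has neither of the two phases that the Polyakov-Susskind criterion would distinguish at $T_{\rm PFS}$. The expansion in [4] relaxed the constraint, and so omitted this screening.

We turn to the flux-attached correlator. Let $r=|x-y|$. By (2.3), $\psi_x^\dagger\psi_y$ contains at each $z\ne x,y$ the factor $e^{if_zn_z}$, with

$$f_z=q\,[\theta(x-z)-\theta(y-z)].$$

Choose the point on the perpendicular bisector at which the segment $xy$ subtends the angle $\pi/2q$. By scale invariance, $|\sin(f_z/2)|\ge\frac12$ on a disc of radius $c'r$ around this point. We assume that $\Lambda$ contains the disc, as it does in the thermodynamic limit.

Let $S$ be the part of a square sublattice of spacing $d$ that lies in the disc. The sum in (2.6) is at most $cr/d^2$. We may therefore take $d$ of order $(r/\delta)^{1/2}$, which gives $|S|\ge c'\delta r$ for large $r$. All remaining factors of $\psi^\dagger_x\psi_y$ form an operator $A$ with $\|A\|\le1$. Eq.(2.7) now proves (2.8).

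The conclusion does not rest on the gauge chosen in (2.3). Let $r=|x-y|_\infty$, and take any phases $f_z$ such that $e^{if_z}$ has nonzero winding along each square circuit $|z-x|_\infty=k$ with $1\le k<r$. We assume these circuits lie in $\Lambda$, and read phase steps in $(-\pi,\pi]$. Each circuit then contains a site with $\cos f_z\le0$.

Select one such site on every $d$-th circuit, with $d=\lceil2(1+\ln r)/\delta\rceil$. These sites satisfy (2.6), so

$$\Big|\Big\langle C_x^\dagger\exp\Big(i\sum_{z\ne x,y}f_zn_z\Big)C_y\Big\rangle\Big|\le c\exp\Big(-\frac{c'r}{1+\ln r}\Big).\tag{4.1}$$

The constants do not depend on the profile $f$.

For odd $q$, the field $\psi$ is the composite boson of [1], whose order is the usual signature of the Laughlin condensate. Eqs.(2.8) and (4.1) exclude both long-range and algebraic order of this boson at every $T>0$. In this sense the condensation temperature is zero. For even $q$, Eq.(2.8) gives the CF a finite correlation length, although its CS Hamiltonian is nonlocal.

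A heuristic Gaussian estimate suggests that the exponent linear in $r$ has the right order for $e^2>0$. The classical structure factor $T|k|/2\pi e^2$ gives $-\ln|\langle\psi_x^\dagger\psi_y\rangle|$ of order $q^2Tr/e^2$. We have not proved a matching lower bound on the correlator.

## 5 Conclusion

We have analyzed the chargeon-fluxon model at nonzero temperature without relaxing its constraint or expanding in a coupling. The results hold for the short-range repulsion of [4] and for the unscreened Coulomb repulsion. Static slave particles are screened at every $T>0$, so the proposed Polyakov-loop transition is absent. Flux-attached particles have a finite correlation length, which also excludes a KT phase of composite bosons.

The estimate of $T_{\rm PFS}$ in [4] may still describe a crossover. Our constants are not optimized and can be extremely small at low temperature, so they do not locate that crossover. Nor do the bounds exclude other thermal transitions, such as charge ordering. Separation at $T=0$ and the continuum limit are outside the scope of these proofs.

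## References

[1] S. M. Girvin and A. H. MacDonald, Phys. Rev. Lett. **58** (1987) 1252; S. C. Zhang, T. H. Hansson and S. Kivelson, Phys. Rev. Lett. **62** (1989) 82.

[2] J. K. Jain, Phys. Rev. Lett. **63** (1989) 199.

[3] B. I. Halperin, P. A. Lee and N. Read, Phys. Rev. B **47** (1993) 7312.

[4] I. Ichinose and T. Matsui, *Particle-Flux Separation of Electrons in the Half-Filled Landau Level: Chargeon-Fluxon Approach*, cond-mat/9606166.

[5] A. M. Polyakov, Phys. Lett. B **72** (1978) 477; L. Susskind, Phys. Rev. D **20** (1979) 2610.

[6] I. Ichinose and T. Matsui, cond-mat/0202030 and cond-mat/0210142.

[7] C. Nayak, cond-mat/9912270; I. Ichinose and T. Matsui, cond-mat/0008099.

[8] E. Fradkin and S. H. Shenker, Phys. Rev. D **19** (1979) 3682; P. A. Lee, N. Nagaosa and X.-G. Wen, Rev. Mod. Phys. **78** (2006) 17.

[9] P. A. Lee, E. R. Mucciolo and H. Smith, *Dephasing time of composite fermions*, cond-mat/9604146.

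[10] M. B. Hastings, Phys. Rev. Lett. **93** (2004) 126402.

[11] R. L. Dobrushin and B. Tirozzi, Commun. Math. Phys. **54** (1977) 173.

[12] H. Nishikawa and T. Kuwahara, *Quantum Thermal States Are Globally Markov at Any Temperature*, arXiv:2612.29166.

[13] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28** (1972) 251.

[14] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53** (1977) 299; T. Koma and H. Tasaki, Phys. Rev. Lett. **68** (1992) 3248.

[15] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010), Sect. 4.3.

[16] M. Fannes and A. Verbeure, Commun. Math. Phys. **55** (1977) 125.

[17] E. H. Lieb, N. Rougerie and J. Yngvason, J. Stat. Phys. **172** (2018) 544.
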